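\documentclass[12pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\title{Liouville Type Theorems and a Sharp Caccioppoli Inequality for Stationary Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a smooth stationary Navier-Stokes flow in $\mathbb R^3$ vanishes if the $L_s$ mean oscillation of its potential over the ball $B(R)$ is $O(R^{\frac14-\frac1{2s}})$ for some $2<s\leq 6$. For $s<6$, this improves the known results by a power of $R$, and the Caccioppoli inequality behind it is optimal both in the exponent and in the range of $s$. We also prove that a flow tending to zero at infinity vanishes if its vorticity belongs to $L_{15/8}$, or if its Dirichlet integral is finite and the gradient of its head pressure belongs to $L_{4/3}$.
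\end{abstract}

\section{Introduction}

This note is about smooth solutions of the system
\begin{equation}\label{nse}
u\cdot\nabla u-\Delta u+\nabla p=0,\qquad {\rm div}\,u=0
\end{equation}
in $\mathbb R^3$. It is conjectured that $u=0$ as soon as
\begin{equation}\label{decay}
u(x)\to0\quad\mbox{as}\quad |x|\to\infty
\end{equation}
and
\begin{equation}\label{dirichlet}
\int\limits_{\mathbb R^3}|\nabla u|^2dx<\infty.
\end{equation}
These conditions give $u\in L_6(\mathbb R^3)$, while Galdi's theorem \cite{Galdi} requires $u\in L_{9/2}(\mathbb R^3)$. Seregin \cite{Ser16} proved that $L_6$ is enough if, in addition, $u\in BMO^{-1}(\mathbb R^3)$.

Some notation is needed to discuss the later work. A potential of $u$ is a locally integrable matrix field $d$, skew symmetric or not, with $u={\rm div}\,d=(d_{ij,j})$. We write $[d]_{x_0,R}$ for its average over the ball $B(x_0,R)$, put $B(R)=B(0,R)$, and let
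$$\Gamma_s(x_0,R)=\Big(\frac1{|B(R)|}\int\limits_{B(x_0,R)}|d-[d]_{x_0,R}|^sdx\Big)^{\frac1s}.$$
Seregin's assumption means that $\Gamma_s$ is bounded. The vorticity and the head pressure are
$$\omega={\rm rot}\,u,\qquad Q=p+\tfrac12|u|^2.$$

Following \cite{Ser18}, Chae and Wolf \cite{CW19} showed that $u=0$ if
\begin{equation}\label{CW}
\Gamma_s(0,R)=O\big(R^{\frac13-\frac1s}\big)\quad\mbox{for some } 3<s\leq6.
\end{equation}
Logarithmic factors have been added to (\ref{CW}) by Bang and Yang \cite{BY} and by Cho and Yang \cite{ChoYang}. As far as we know, the power has not been improved. Assuming (\ref{decay}) and (\ref{dirichlet}), Coiculescu and Yang \cite{CoYa} treated all $s\geq1$ under the condition that $\Gamma_s(x_0,R)=O(R^\alpha)$ uniformly in $x_0$, with $\alpha<1/9$. In terms of the vorticity, Galdi's theorem covers $\omega\in L_{9/5}$, and Wu \cite{Wu} has recently reached the weak spaces $L_{q,\infty}$ with $9/5\leq q\leq1.87$. Lerner \cite{Lerner} proved the conjecture under the extra condition $\nabla Q\in L_{6/5}$.

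Our main result is as follows.

\begin{theorem}\label{main}
A smooth solution $u$ of (\ref{nse}) in $\mathbb R^3$ is identically zero in each of the following cases:

\noindent
(A) $u$ has a potential such that, for some $2<s\leq6$ and some $M$,
$$\Gamma_s(0,R)\leq MR^{\frac14-\frac1{2s}}(\ln R)^{\frac14+\frac3{2s}}\quad\mbox{for all } R\geq2;$$

\noindent
(B) $u$ is bounded and has a potential such that, for some $M$,
$$\Gamma_1(x_0,R)\leq MR^{\frac15}\quad\mbox{for all } x_0\in\mathbb R^3,\ R\geq1;$$

\noindent
(C) $u$ satisfies (\ref{decay}) and, for some $15/8\leq q\leq2$,
$$\omega\in L_q(\mathbb R^3),\qquad \nabla Q\in L_{\frac{2q}{2q-1}}(\mathbb R^3);$$

\noindent
(D) $u$ satisfies (\ref{decay}) and $\omega\in L_{\frac{15}8}(\mathbb R^3)$.
\end{theorem}

Statement (A) uses neither (\ref{decay}) nor (\ref{dirichlet}), and it contains the theorem of \cite{Ser16}. For $3<s<6$, its exponent exceeds the one in (\ref{CW}) by $(6-s)/(12s)$, and the range $2<s\leq3$ is new. We claim no novelty at $s=6$. Statement (B) replaces $\alpha<1/9$ in \cite{CoYa} with $\alpha=1/5$ and drops (\ref{dirichlet}).

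Under (\ref{decay}), both $\omega$ and $\nabla Q$ are bounded. Hence (C) with $q=2$ extends Lerner's criterion from $L_{6/5}$ to $L_{4/3}$, and (D) extends Wu's theorem to every $q<15/8$ and to the strong space at $q=15/8$. We shall see that the condition on $\nabla Q$ in (C) holds whenever $u\times\omega$ belongs to the same space, and that (D) is a particular case of (C). The field
$$v={\rm rot}\,\big((1+|x|^2)^{\frac15-\varepsilon}(0,0,1)\big)$$
with small $\varepsilon>0$ illustrates the gain: it satisfies the conditions in (D), although $v\notin L_{9/2}$ and ${\rm rot}\,v\notin L_{1.87,\infty}$.

The exponent in (A) comes from a local estimate, which cannot be improved.

\begin{theorem}\label{local}
Let $2<s<\infty$ and $\kappa=\max\{\frac{4s}{s-2},6\}$. If $u={\rm div}\,d$ is a smooth solution of (\ref{nse}) in a neighbourhood of $\overline B(x_0,R)$, then
\begin{equation}\label{cacc}
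R\int\limits_{B(x_0,R/2)}|\nabla u|^2dx\leq c(s)\big(\Gamma_s^2(x_0,R)+\Gamma_s^\kappa(x_0,R)\big).
\end{equation}
The right hand side cannot be replaced with $c(1+\Gamma_s(x_0,R))^{\kappa'}$ for any $\kappa'<\kappa$. For $1\leq s\leq2$, such a bound fails for every $\kappa'$.
\end{theorem}

The examples proving optimality are not entire solutions, so they say nothing about optimality of Theorem \ref{main}. We also do not settle the conjecture itself. Conditions (\ref{decay}) and (\ref{dirichlet}) give $\omega\in L_2$ and $\nabla Q\in L_{3/2}$, which falls short of both (C) and (D).

Several of our tools are borrowed. In (A), the gain comes from using the Sobolev inequality on a well chosen sphere instead of a ball, a device known for scalar equations, see \cite{BS} and \cite{AD}. The potential is handled by integration by parts as in \cite{CW19}, and the logarithm by a growth argument in the spirit of \cite{BY}. Statement (B) rests on a local form of the refined Sobolev inequality of \cite{GMO}; that inequality has been applied to the Liouville problem in \cite{CJL}. In (C), we use the sign and the level sets of $Q$, as do \cite{Chae}, \cite{CW16}, and \cite{Wu}. The new step is to mollify $Q$ first, on a large scale tied to the level. This produces a commutator of the kind studied in \cite{DL} and \cite{CET}.

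\section{Proof of Main Results}

Below, $\|\cdot\|_{t,\Omega}$ is the norm of $L_t(\Omega)$, and $\Omega$ is omitted if it is $\mathbb R^3$. The conjugate exponent of $t$ is $t'$, and $\mathcal R_i$ are the Riesz transforms. We use freely the $L_t$-bounds for singular integrals, Riesz potentials, and the maximal function, see \cite{Stein}. We also use the fact that a bounded smooth solution of (\ref{nse}) in $\mathbb R^3$ has bounded derivatives of all orders, see \cite[Section 4]{KNSS}. Finally,
$$E(R)=\int\limits_{B(R)}|\nabla u|^2dx.$$

\subsection{Caccioppoli Type Inequality}

In this subsection, constants depend only on the exponents. Let $u$ be a smooth solution in a neighbourhood of $\overline B(6)$. Fix $2<m\leq3$ and put
$$\Omega=\{2<|x|<5\},\qquad X=\|u\|_{m,\Omega},\qquad Y=X+\|\nabla u\|_{2,\Omega}.$$
We first show that
\begin{equation}\label{sphere}
E(1)\leq c\,(XY+X^mY^{3-m}).
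\end{equation}

Take $\eta\in C_0^\infty(\Omega)$ with $\eta=1$ for $5/2\leq|x|\leq9/2$, and let
$$p_1=\mathcal R_i\mathcal R_j(\eta u_iu_j),\qquad p_2=p-p_1,\qquad Q_1=p_1+\tfrac12\eta|u|^2.$$
Define $t$ by $1/t=1/m+1/2$. Since $m/2>1$ and $t>1$, we have
$$\|p_1\|_{\frac m2}+\|Q_1\|_{\frac m2}\leq cX^2,\qquad
\|\nabla Q_1\|_t\leq c\|\nabla(\eta u\otimes u)\|_t\leq cXY.$$
The function $p_2$ is harmonic for $5/2<|x|<9/2$, and
$$\nabla p_2=\Delta u-{\rm div}\,(u\otimes u)-\nabla p_1.$$
Convolve this identity with a radial mollifier supported in $B(1/2)$ and move all derivatives on the right onto the mollifier. By the mean value property,
\begin{equation}\label{harmonic}
|\nabla p_2(x)|\leq c(X+X^2)\quad\mbox{for } 3\leq|x|\leq4.
\end{equation}

By Fubini's theorem and Chebyshev's inequality, there is $\varrho\in(3,4)$ such that, on $S=\partial B(\varrho)$,
$$\|u\|_{m,S}\leq cX,\quad \|\nabla u\|_{2,S}\leq cY,\quad
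\|Q_1\|_{\frac m2,S}\leq cX^2,\quad \|\nabla Q_1\|_{t,S}\leq cXY.$$
As $S$ is two-dimensional and $1/m=1/t-1/2$, the Sobolev inequality gives
$$\|Q_1\|_{m,S}\leq c(\|\nabla Q_1\|_{t,S}+\|Q_1\|_{1,S})\leq cXY.$$
Since $\frac1{m'}=(m-2)\frac2m+(3-m)\frac1m$, it follows that
\begin{equation}\label{Q1}
\|Q_1\|_{m',S}\leq\|Q_1\|_{\frac m2,S}^{m-2}\|Q_1\|_{m,S}^{3-m}\leq cX^{m-1}Y^{3-m}.
\end{equation}
Now multiply (\ref{nse}) by $u$ and integrate over $B(\varrho)$. The flux of $u$ through $S$ is zero, so
$$E(\varrho)=\int\limits_S\big(u\cdot\partial_\nu u-(Q_1+p_2-\overline p_2)\,u\cdot\nu\big)dS,$$
where $\nu$ is the outer normal and $\overline p_2$ is the average of $p_2$ over $S$. By (\ref{harmonic}) and (\ref{Q1}), the right hand side is at most $c(XY+X^mY^{3-m}+X^2+X^3)$. As $X\leq Y$, this proves (\ref{sphere}).

Next, we bring in the potential. Let $2<s\leq6$ and choose
$$m=\frac{4s}{s+2}\in(2,3],\qquad \theta=\frac32-\frac m4\in\Big[\frac34,1\Big).$$
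Then
\begin{equation}\label{exponents}
m<s,\qquad \frac1s+\frac{m-2}m+\frac12=1,\qquad \frac m2=\kappa(1-\theta).
\end{equation}
Let $\Psi$ be any number with $\Psi\geq\Gamma_s(0,6)$, and let $Z=\Psi+(E(6)-E(1))^{1/2}$. Take $\zeta\in C_0^\infty(\{1<|x|<6\})$ with $0\leq\zeta\leq1$ and $\zeta=1$ in $\Omega$. For $I=\|\zeta u\|_m$, H\"older's inequality and (\ref{exponents}) give
$$I^m=-\int\limits_{B(6)}(d-[d]_{0,6}):\nabla(\zeta^m|u|^{m-2}u)\,dx\leq c\Psi(I^{m-2}Z+I^{m-1}).$$
Hence $X^2\leq I^2\leq c\Psi Z$ and $Y\leq cZ$. Thus (\ref{sphere}) yields
\begin{equation}\label{key}
E(1)\leq c\big(\Psi^{\frac12}Z^{\frac32}+\Psi^{\frac m2}Z^{2\theta}\big).
\end{equation}
By Young's inequality, for any $\varepsilon>0$,
\begin{equation}\label{young}
E(1)\leq\varepsilon E(6)+c(\varepsilon)(\Psi^2+\Psi^\kappa).
\end{equation}

The first term on the right is removed by the covering argument of \cite{Simon}. The system (\ref{nse}) and the relation $u={\rm div}\,d$ are preserved when $u,p,d$ are replaced with
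\begin{equation}\label{scaling}
ru(y+rx),\qquad r^2p(y+rx),\qquad d(y+rx).
\end{equation}
So it suffices to prove (\ref{cacc}) for $x_0=0$ and $R=1$. Write $\Gamma=\Gamma_s(0,1)$ and call a ball $B(y,r)$ admissible if $B(y,12r)\subset B(1)$. For such a ball, $\Gamma_s(y,6r)\leq cr^{-3/s}\Gamma$. With $b=1+3\kappa/s$, the rescaled inequality (\ref{young}) gives
$$r^b\int\limits_{B(y,r)}|\nabla u|^2dx\leq\varepsilon r^b\int\limits_{B(y,6r)}|\nabla u|^2dx+c(\varepsilon)(\Gamma^2+\Gamma^\kappa).$$
Let $T<\infty$ be the supremum of the left hand side over admissible balls. The ball $B(y,6r)$ is covered by a fixed number of balls of radius $r/2$ centred in it, and all of them are admissible. Therefore $T\leq c\varepsilon T+c(\varepsilon)(\Gamma^2+\Gamma^\kappa)$. We choose $c\varepsilon=1/2$ and cover $B(1/2)$ by admissible balls of radius $1/24$. This proves (\ref{cacc}) for $2<s\leq6$. The case $s>6$ follows since $\Gamma_6\leq\Gamma_s$.

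\subsection{Optimality of the Exponent}

We use two classical families of exact solutions, see \cite[\S23]{LL}. Each has the form $u={\rm rot}\,\psi$, and so has the skew symmetric potential $d_{ij}=\epsilon_{ijk}\psi_k$.

The first is the family of Landau jets, which solve (\ref{nse}) away from the origin. In spherical coordinates $(r,\vartheta,\phi)$, with $a>1$,
$$\psi=\frac{2\sin\vartheta}{a-\cos\vartheta}\,e_\phi,\qquad
u=\frac2r\Big(\frac{a^2-1}{(a-\cos\vartheta)^2}-1\Big)e_r-\frac{2\sin\vartheta}{r(a-\cos\vartheta)}\,e_\vartheta.$$
Take $a=1+\varepsilon^2$ with small $\varepsilon>0$ and $x_0=(0,0,2)$, and write $x=(x',x_3)$. In $B(x_0,1)$, we have $|\psi|\leq c/(\varepsilon+|x'|)$. Hence
$$\Gamma_s(x_0,1)\leq c(s)\,\varepsilon^{-\frac{s-2}s}\quad\mbox{for } s>2.$$
On the other hand, as $\varepsilon\to0$,
$$\varepsilon^2u_3(\varepsilon y',x_3)\to\frac4{x_3}\Big(1+\frac{|y'|^2}{2x_3^2}\Big)^{-2}$$
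locally uniformly in $\{x_3>0\}$. The Dirichlet integral in the two variables $x'$ is invariant under dilations and lower semicontinuous. So
$$\liminf_{\varepsilon\to0}\,\varepsilon^4\int\limits_{B(x_0,1/2)}|\nabla u|^2dx>0.$$
This rules out $\kappa'<4s/(s-2)$. Since $\Gamma_s$ is non-decreasing in $s$ and $4s/(s-2)\to\infty$ as $s\downarrow2$, it also rules out every $\kappa'$ when $s\leq2$.

The second is the family of Jeffery-Hamel flows. In cylindrical coordinates $(r,\phi,x_3)$, the pair
$$u=\frac{f(\phi)}r\,e_r,\qquad p=\frac{2f(\phi)-K/2}{r^2}$$
solves (\ref{nse}) in $\{x_1>0\}$ if $f''+4f+f^2=K$ with a constant $K$. Here $\psi=e_3\int_0^\phi f$.

The periodic orbits of the equation $W''+W^2=1$ fill the region between the centre $W=1$ and the loop homoclinic to the saddle $W=-1$. The mean value of $W$ depends continuously on the orbit and tends to $1$ and to $-1$ at the two ends of this family. Thus there is a non-constant periodic solution $W$ with zero mean. We take $f(\phi)=\lambda^2W(\lambda\phi)-2$, for which $K=\lambda^4-4$, and $x_0=(2,0,0)$. The primitive of $W$ is bounded and $|\nabla u|\geq|f'|/r^2$. Hence, for large $\lambda$,
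$$\Gamma_s(x_0,1)\leq c\lambda,\qquad \int\limits_{B(x_0,1/2)}|\nabla u|^2dx\geq c^{-1}\lambda^6.$$
This rules out $\kappa'<6$ and completes the proof of Theorem \ref{local}.

\subsection{Proof of (A)}

From now on, constants may depend on the solution and on $M$. Let $\gamma=\frac14+\frac3{2s}$ and note that
$$\frac1\kappa=\frac14-\frac1{2s}\leq\frac16,\qquad \frac{\gamma m}2=\theta.$$
For large $R$, apply (\ref{key}) to the solution rescaled by (\ref{scaling}) with $y=0$ and $r=R$. We may take $\Psi=cR^{1/\kappa}(\ln R)^\gamma\geq1$. Then $Z\geq1$, and the first term in (\ref{key}) does not exceed the second. Using (\ref{exponents}), we find
$$RE(R)\leq cR^{1-\theta}(\ln R)^\theta\big(\Psi^2+R\,(E(6R)-E(R))\big)^\theta,$$
that is,
$$E(R)^{\frac1\theta}\leq c\ln R\,\big(E(6R)-E(R)\big)+c\Psi^2R^{-1}\ln R.$$
The last term tends to zero as $R\to\infty$.

Suppose that $\nabla u$ is not identically zero. Then the numbers $E_j=E(6^j)$ are positive for large $j$ and satisfy
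$$E_{j+1}\geq E_j+\frac{c_1}j\,E_j^{\frac1\theta}$$
with some $c_1>0$. The harmonic series diverges, so $E_j\to\infty$. Since $\theta<1$, for any $L$ we then have $E_{j+1}\geq(1+L/j)E_j$ for all large $j$. Thus $E_j$ grows faster than any power of $j$. But (\ref{cacc}) gives $E_j\leq cj^{\gamma\kappa}$, a contradiction.

So $u$ is constant. Testing $u={\rm div}\,d$ with a cut off function for $B(R)$, we get $|u|\leq c\Gamma_s(0,R)/R\to0$.

\subsection{Proof of (B)}

Let $\chi^\ell$ be a standard mollifier supported in $B(\ell)$. Then
$$|\chi^\ell*u(x)|\leq c\ell^{-\frac45}\quad\mbox{for all } x\in\mathbb R^3,\ \ell>0.$$
Indeed, for $\ell\geq1$ the left hand side is at most $c\Gamma_1(x,\ell)/\ell$, and for $\ell<1$ we use the boundedness of $u$.

Let $R\geq1$ and let $g$ be the maximal function of $|\nabla u|\mathbf 1_{B(6R)}$. For $x\in B(5R)$ and $\ell\leq R$,
$$|u(x)-\chi^\ell*u(x)|\leq c\int\limits_{B(x,\ell)}\frac{|\nabla u(y)|}{|x-y|^2}\,dy\leq c\ell g(x).$$
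The choice $\ell=\min\{R,g(x)^{-5/9}\}$ gives $|u(x)|\leq c(g(x)^{4/9}+R^{-4/5})$. By the maximal inequality in $L_2$,
\begin{equation}\label{92}
\int\limits_{B(5R)}|u|^{\frac92}dx\leq cF(6R),\qquad F:=1+E.
\end{equation}
Put $U(R)=\|u\|_{\frac92,B(5R)\setminus B(2R)}$ and apply (\ref{sphere}) with $m=3$ to the rescaled solution. In this case, $X\leq cR^{1/3}U(R)$ and $Y\leq X+(RE(6R))^{1/2}$. Hence
\begin{equation}\label{EU}
E(R)\leq c\big(U(R)^2+U(R)E(6R)^{\frac12}+U(R)^3\big).
\end{equation}
By (\ref{92}) and (\ref{EU}), $F(R)\leq cF(6R)^{13/18}$. Iterating, we obtain
$$\ln F(R)\leq c+(13/18)^j\ln F(6^jR)$$
with $c$ independent of $j$ and $R$. Since $\nabla u$ is bounded, the last term tends to zero as $j\to\infty$. So $F$ is bounded, and $u\in L_{9/2}(\mathbb R^3)$ by (\ref{92}). Then $U(R)\to0$, and (\ref{EU}) shows that $\nabla u=0$. Hence $u=0$.

\subsection{(C) implies (D)}\label{prelim}

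We begin with facts common to both statements. Assume (\ref{decay}) and $\omega\in L_q$ with $15/8\leq q\leq2$. All derivatives of $u$ are bounded, so $\omega\in L_2$ as well. The difference $u-{\rm rot}\,(-\Delta)^{-1}\omega$ is harmonic and its averages over large balls tend to zero, so it vanishes. Thus
$$\nabla u\in L_q\cap L_2,\qquad u\in L_{\frac{3q}{3-q}}\cap L_6.$$
Let $p_0=\mathcal R_i\mathcal R_j(u_iu_j)\in L_3$. The field $\nabla(p-p_0)=\Delta u-{\rm div}\,(u\otimes u)-\nabla p_0$ is harmonic and is a sum of derivatives of functions from $L_6$ and $L_3$, so it vanishes too. Adding a constant to $p$, we may assume that $Q\in L_3$.

The system (\ref{nse}) can be written as $\nabla Q=u\times\omega+\Delta u$. In particular, $\nabla Q$ is bounded, and therefore $Q(x)\to0$ as $|x|\to\infty$. Taking the divergence, we find
\begin{equation}\label{Qeq}
\Delta Q={\rm div}\,(u\times\omega)=|\omega|^2+u\cdot\nabla Q.
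\end{equation}
The first equality and $Q\in L_3$ imply that, for $1<k<\infty$,
\begin{equation}\label{lamb}
\|\nabla Q\|_k\leq c(k)\|u\times\omega\|_k.
\end{equation}

Now let $q=15/8$. Then $u\in L_5$, and so $u\times\omega\in L_{15/11}$. Since $15/11=2q/(2q-1)$, inequality (\ref{lamb}) shows that the assumptions of (D) imply those of (C).

\subsection{Proof of (C)}

Let $k=2q/(2q-1)$ and $H=-Q$, normalised as in Subsection \ref{prelim}. By (\ref{Qeq}) and the maximum principle,
\begin{equation}\label{Heq}
-\Delta H+{\rm div}\,(uH)=|\omega|^2,\qquad H\geq0.
\end{equation}
If $\omega=0$, then $u=0$. We assume that $\|\omega\|_2>0$ and derive a contradiction.

\smallskip
\emph{Step 1: averages.} Let
$$\Phi(x)=c_0e^{-\sqrt{1+|x|^2}},\qquad \sigma(x)=(1+|x|)^{-4},$$
where $c_0$ is chosen so that $\Phi$ has integral one. The point of this kernel is that $|\nabla\Phi|\leq\Phi$ and $|\Delta\Phi|\leq c\Phi$. For $\ell\geq1$, put $\Phi^\ell=\ell^{-3}\Phi(\cdot/\ell)$, $\sigma^\ell=\ell^{-3}\sigma(\cdot/\ell)$, and
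$$g_\ell=\Phi^\ell*g,\qquad \langle g\rangle_{t,x}=\Big(\int\limits_{\mathbb R^3}\Phi^\ell(x-y)|g(y)|^tdy\Big)^{\frac1t}.$$
No constant below depends on $\ell$ or $x$. For smooth bounded $g$, $1\leq a<3$, and $1\leq t\leq3a/(3-a)$, we have
\begin{equation}\label{poincare}
\langle g-g_\ell(x)\rangle_{t,x}\leq c\ell\,\big((\sigma^\ell*|\nabla g|^a)(x)\big)^{\frac1a}.
\end{equation}
It is enough to check this for $x=0$ and $\ell=1$. Let $J=\|\sigma^{1/a}\nabla g\|_a$. For integers $j\geq1$, we have $\|\nabla g\|_{a,B(j)}\leq cj^4J$, and the Sobolev-Poincar\'e inequality in $B(j)$ gives $\|g-[g]_{0,1}\|_{t,B(j)}\leq cj^{c}J$. Since $\Phi\leq ce^{-j}$ outside $B(j-1)$, summation over $j$ yields $\langle g-[g]_{0,1}\rangle_{t,0}\leq cJ$. Replacing $[g]_{0,1}$ with the weighted mean $g_1(0)$ at most doubles the left hand side, and (\ref{poincare}) follows.

\smallskip
\emph{Step 2: a lower bound for $H_\ell$.} Convolution of (\ref{Heq}) with $\Phi^\ell$ gives
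\begin{equation}\label{molleq}
-\Delta H_\ell+{\rm div}\,(uH)_\ell=(|\omega|^2)_\ell.
\end{equation}
At the origin, the right hand side is at least $c^{-1}\ell^{-3}$. As $H\geq0$, it follows that
$$\ell^{-3}\leq c\ell^{-2}H_\ell(0)+c\ell^{-1}\langle u\rangle_{6,0}\langle H\rangle_{\frac65,0}.$$
Since $u\in L_6$ and $H\in L_3$,
$$\langle u\rangle_{6,0}\leq c\ell^{-\frac12},\qquad
\langle H\rangle_{\frac65,0}\leq H_\ell(0)^{\frac34}\langle H\rangle_{3,0}^{\frac14}\leq c\ell^{-\frac14}H_\ell(0)^{\frac34}.$$
Thus $1\leq c\ell H_\ell(0)+c\ell^{5/4}H_\ell(0)^{3/4}$, and so $H_\ell(0)\geq c^{-1}\ell^{-5/3}$. Moreover, $|\nabla H_\ell|\leq H_\ell/\ell$, whence
$$H_\ell(x)\geq c^{-1}\ell^{-\frac53}e^{-|x|/\ell}.$$
We now tie a level $h$ to the scale $\ell$ by setting
$$h=\ell^{2-2q},\qquad L=\frac{\ln\ell}{24}.$$
Since $h\leq\ell^{-7/4}$ and $\frac74-\frac53=\frac1{12}$, for all large $\ell$ we have
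\begin{equation}\label{core}
H_\ell>2h\quad\mbox{in } B(L\ell).
\end{equation}

\smallskip
\emph{Step 3: testing the equation.} Write $(uH)_\ell=u_\ell H_\ell+\tau$, where
$$\tau(x)=\int\limits_{\mathbb R^3}\Phi^\ell(x-y)\big(u(y)-u_\ell(x)\big)\big(H(y)-H_\ell(x)\big)dy.$$
Let $\beta$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. As $H_\ell$ tends to zero at infinity, $\beta(H_\ell/h)$ has compact support, and we test (\ref{molleq}) with it. The term $u_\ell\cdot\nabla H_\ell$ makes no contribution, because ${\rm div}\,u_\ell=0$. In view of (\ref{core}), we arrive at
\begin{equation}\label{tested}
\int\limits_{B(L\ell)}(|\omega|^2)_\ell\,dx\leq\frac ch\int\limits_\Sigma\big(|\nabla H_\ell|^2+|\tau||\nabla H_\ell|\big)dx,
\end{equation}
where the set $\Sigma=\{h\leq H_\ell\leq2h\}$ lies outside $B(L\ell)$.

\smallskip
\emph{Step 4: estimates on $\Sigma$.} Let
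$$G=(\sigma^\ell*|\nabla u|^q)^{\frac1q},\qquad N=\frac\ell h\,(\sigma^\ell*|\nabla H|^k)^{\frac1k}.$$
Since $q\geq15/8$ and $k\geq4/3$, inequality (\ref{poincare}) gives
$$\langle u-u_\ell(x)\rangle_{4,x}\leq c\ell G(x),\qquad \langle H-H_\ell(x)\rangle_{2,x}\leq chN(x).$$
For $x\in\Sigma$, the sign of $H$ provides a second bound, $\langle H-H_\ell(x)\rangle_{1,x}\leq2H_\ell(x)\leq4h$. So, on $\Sigma$,
$$\ell\,|\nabla H_\ell(x)|\leq\langle H-H_\ell(x)\rangle_{1,x}\leq ch\min\{N(x),1\}.$$
By H\"older's inequality and the interpolation inequality $\langle g\rangle_{4/3,x}^2\leq\langle g\rangle_{1,x}\langle g\rangle_{2,x}$, we also have on $\Sigma$
$$|\tau(x)|\leq\langle u-u_\ell(x)\rangle_{4,x}\langle H-H_\ell(x)\rangle_{\frac43,x}\leq c\ell h\,G(x)\min\{N(x),N(x)^{\frac12}\}.$$
Consequently, the right hand side of (\ref{tested}) does not exceed
$$\frac{ch}{\ell^2}\int\limits_\Sigma\min\{N^2,1\}\,dx+ch\int\limits_\Sigma G\min\{N^2,N^{\frac12}\}\,dx.$$
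The first minimum is at most $N^k$, as $k\leq2$. The second is at most $N^{k/q'}$, as $k/q'=(2q-2)/(2q-1)$ lies between $1/2$ and $2$. Furthermore, $\|G\|_q\leq c\|\nabla u\|_q$ and
$$\int\limits_\Sigma N^kdx=\ell^{2q}\delta(\ell),\qquad \delta(\ell):=\int\limits_\Sigma\sigma^\ell*|\nabla H|^kdx.$$
By our choice of the level, $h\ell^{-2}\ell^{2q}=h\ell^{2q/q'}=1$. Thus all powers of $\ell$ cancel, and H\"older's inequality gives
\begin{equation}\label{final}
\int\limits_{B(L\ell)}(|\omega|^2)_\ell\,dx\leq c\,\delta(\ell)+c\|\nabla u\|_q\,\delta(\ell)^{\frac1{q'}}.
\end{equation}

Now let $\ell\to\infty$, so that $L\to\infty$ too. The left hand side of (\ref{final}) tends to $\|\omega\|_2^2$. Since $\Sigma$ lies outside $B(L\ell)$ and $\nabla H\in L_k$,
$$\delta(\ell)\leq\int\limits_{\mathbb R^3}|\nabla H(y)|^k\int\limits_{|z|\geq L-|y|/\ell}\sigma(z)\,dz\,dy\to0$$
by dominated convergence. Hence $\|\omega\|_2=0$. This contradiction proves (C) and completes the proof of Theorem \ref{main}.

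\end{document}
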